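\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
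\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Weak solutions to the compressible Navier--Stokes--Fourier system without growth of the heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional Navier--Stokes--Fourier system, with the equation of state of Feireisl and Novotn\'y, has global weak solutions for all data of finite energy even if the heat conductivity does not grow with the temperature. In particular, the conductivity may be constant, whereas their theorem requires cubic growth. For a monatomic gas we allow viscosities of order $\theta^\alpha$ with $3/7<\alpha\le1$, which includes hard spheres with constant Prandtl number. If the adiabatic exponent exceeds $3$, all transport coefficients may be constant. We also prove weak sequential stability of these solutions.
\end{abstract}

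\tableofcontents

\section{Introduction}

We study the \textsc{Navier--Stokes--Fourier} system
\begin{subequations}\label{nsf}
\begin{align}
\partial_t\vr+\dive(\vr u)&=0,\\
\partial_t(\vr u)+\dive(\vr u\otimes u)+\nabla p&=\dive\bS,\\
\partial_t(\vr e)+\dive(\vr eu)-\dive(\kappa(\theta)\nabla\theta)&=\bS:\nabla u-p\dive u\label{heat}
\end{align}
in $Q=(0,T)\times\Omega$, where $\Omega\subset\R^3$ is a smooth bounded domain and $T>0$ is arbitrary. The unknowns are the density $\vr$, the velocity $u$ and the absolute temperature $\theta$ of a compressible fluid. The viscous stress is
\begin{equation}
\bS=\mu(\theta)\,\mathbb Du+\eta(\theta)\dive u\,\bI,\qquad \mathbb Du=\nabla u+\nabla u^T-\tfrac23\dive u\,\bI .
\end{equation}
The fluid adheres to a thermally insulated wall, and its initial state is given:
\begin{gather}
u=0,\quad \nabla\theta\cdot n=0\quad\text{on }(0,T)\times\partial\Omega,\label{bc}\\
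(\vr,\vr u,\theta)|_{t=0}=(\vr_0,\vr_0u_0,\theta_0).
\end{gather}
\end{subequations}

The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\theta)$ satisfying the \textsc{Gibbs} relation $\theta\,ds=de+p\,d(1/\vr)$. For smooth solutions, \eqref{heat} is therefore equivalent to the entropy balance
\begin{equation}\label{entbal}
\partial_tZ+\dive(Zu-\mathbf h)=\sigma ,
\end{equation}
where
\[
Z=\vr s,\qquad \mathbf h=\kappa(\theta)\nabla\log\theta,\qquad
\sigma=\frac{\bS:\nabla u}{\theta}+\kappa(\theta)|\nabla\log\theta|^2\ge0 .
\]
Moreover, the total energy $E=\int_\Omega(\frac12\vr|u|^2+\vr e)$ is conserved. In the weak formulation, \eqref{entbal} is relaxed to an inequality and is supplemented with the balance of $E$.

With constant transport coefficients, global solutions are classical in one space dimension \cite{KS} and near equilibrium \cite{MN}. The theory for large data in three dimensions builds on the barotropic results of \textsc{Lions} \cite{Lions} and of \textsc{Feireisl, Novotn\'y} and \textsc{Petzeltov\'a} \cite{FNP}, and it relies on a rapidly growing conductivity. \textsc{Feireisl} \cite{Fei} assumes constant viscosities and $\kappa\gtrsim1+\theta^2$. \textsc{Feireisl} and \textsc{Novotn\'y} \cite{FN} treat a monatomic gas with radiation, for which $p$ behaves like $\vr^\gamma+\vr\theta+\theta^4$ with $\gamma=5/3$. They assume
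\[
\mu(\theta)\approx1+\theta^\alpha,\quad \tfrac25<\alpha\le1,\qquad \kappa(\theta)\approx1+\theta^3 ;
\]
see \cite{JJN,NP} for other values of $\gamma$. Power-like growth of $\kappa$ is also required for liquids \cite{FNS}, for virial pressure laws \cite{BJW} and for density-dependent viscosities \cite{BD}.

These assumptions exclude \textsc{Fourier}'s law with a constant coefficient. They also exclude the laws given by kinetic theory \cite{CC}, where $\mu$ and $\kappa$ are both proportional to $\theta^\alpha$, with $\alpha$ ranging from $1/2$ (hard spheres) to $1$ (Maxwell molecules). Our purpose is to remove the growth condition on $\kappa$ for the equation of state of \cite{FN}. For $\gamma=5/3$ we obtain global weak solutions whenever $3/7<\alpha\le1$. For $\gamma>3$ we obtain them for all $\alpha\in[0,1]$, so that $\mu$, $\eta$ and $\kappa$ may all be constant.

Cubic growth of $\kappa$ gives a bound on $\theta$ in $L^3(0,T;L^9(\Omega))$. Without it, three terms are out of control. The radiation pressure is bounded only in $L^\infty(0,T;L^1(\Omega))$ and may concentrate. The same is true of $\vr u\otimes u$ when $\gamma=5/3$ and $\alpha\le11/15$. For $\alpha<1/3$, the entropy flux $Zu$ is not even known to be bounded in $L^1$. We deal with these terms as follows.
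\begin{itemize}
\item[-] The entropy inequality limits how far hot regions can travel. Up to a negligible part, the set $\{\theta\ge k\}$ lies in a cylinder $(0,T)\times U_k$ with $|U_k|\le Ck^{-1/2}$. On such a cylinder only the \emph{time average} of the pressure matters, and this is controlled by the momentum equation.
\item[-] The kinetic energy is estimated through its interaction with the pressure. We project the space-time stress tensor onto two-dimensional planes and use the determinant inequality of \textsc{Serre} \cite{Serre}. The projection smooths enough to absorb a stress that lies only in $L^{3/2}$.
\item[-] The entropy flux is estimated by testing the momentum equation with a potential of the mollified entropy, and the entropy inequality with a potential of the momentum.
\end{itemize}

The second point owes much to recent work on barotropic flows, where the condition $\gamma>3/2$ was lowered to $\gamma>4/3$ by \textsc{Hong, Peng} and \textsc{Zhu} \cite{HPZ} and to $\gamma>9/8$ by \textsc{Liu} and \textsc{Zhang} \cite{LZ}. Projected determinant estimates, and the use of a fractional bound on the momentum in the effective viscous flux, are due to \cite{LZ}. A divergence correction, and a lower bound on the determinant by means of the continuity equation, appear in \textsc{Do} and \textsc{Khai} \cite{DK}. In those papers $\bS$ and $\nabla u$ belong to $L^2$, which is not available here. The cross testing in the third point adapts a device of \textsc{Lasarzik, Rocca} and \textsc{Schimperna} \cite{LRS} for a phase-field system.

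Section~\ref{sec:main} contains the assumptions and the statements. The a priori estimates are derived in Section~\ref{sec:est}. In Section~\ref{sec:ex} we pass to the limit and construct the solutions.

\section{Assumptions and main results}\label{sec:main}

We first list the constitutive assumptions, together with the consequences that will be used.

\begin{hypothesis}\label{hyp}
(A) Let $\gamma\ge5/3$, $a>0$, $c_v=1/(\gamma-1)$ and $Y=\vr\theta^{-c_v}$. We assume
\[
p=\theta^{c_v+1}P(Y)+\frac a3\theta^4,\qquad
\vr e=c_v\theta^{c_v+1}P(Y)+a\theta^4,\qquad
Z=\vr\,\mathcal S(Y)+\frac{4a}3\theta^3 .
\]
Here $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and for $Y>0$
\begin{gather*}
0<\gamma P(Y)-YP'(Y)\le CY,\qquad \lim_{Y\to\infty}Y^{-\gamma}P(Y)>0,\\
\mathcal S'(Y)=-c_v\frac{\gamma P(Y)-YP'(Y)}{Y^2},\qquad \lim_{Y\to\infty}\mathcal S(Y)=0 .
\end{gather*}
The last condition is the third law of thermodynamics. One may take $P(Y)=Y$, which is \textsc{Boyle}'s law, on any prescribed bounded interval. The assumptions give $P'(Y)\ge cY^{\gamma-1}$ and $0\le Y\mathcal S(Y)\le C(1+Y)$. Hence
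\begin{equation}\label{eos}
\begin{gathered}
c(\vr^\gamma+\theta^4)\le p\le C(1+\vr^\gamma+\theta^4),\qquad cp\le\vr e\le Cp,\\
\partial_\vr p\ge c\vr^{\gamma-1},\qquad c\theta^3\le Z\le C(1+p)^{3/4}.
\end{gathered}
\end{equation}
Furthermore, $Z$ is strictly increasing in $\theta$, and $Z\to0$ as $\theta\to0$, uniformly for bounded $\vr$.

\smallskip\noindent
(B) The functions $\mu,\eta,\kappa$ are continuous on $[0,\infty)$ and, for some $\alpha\in[0,1]$ and $c,C>0$,
\[
c(1+\theta)^\alpha\le\mu\le C(1+\theta)^\alpha,\qquad 0\le\eta\le C(1+\theta)^\alpha,\qquad c\le\kappa\le C(1+\theta)^3 .
\]

\noindent
(C) Either $\gamma>3$, or else $\alpha>1/3$ and $(9+7\alpha)\gamma>20$.
\end{hypothesis}

We write $L^rX$ for $L^r(0,T;X(\Omega))$ and omit the Lebesgue measure in integrals. The initial data satisfy
\begin{equation}\label{data}
0\le\vr_0\in L^\gamma(\Omega),\qquad \sqrt{\vr_0}\,u_0\in L^2(\Omega),\qquad \theta_0\in L^4(\Omega),\quad\theta_0>0\ \text{a.e.}
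\end{equation}
Their entropy density and total energy are denoted by $Z_0$ and $E_0$.

\begin{definition}\label{def}
A triple $(\vr,u,\theta)$ with $\vr\ge0$ and $\theta>0$ a.e.\ is a \emph{weak solution} to \eqref{nsf} if
\begin{gather*}
\vr\in L^\infty L^\gamma,\qquad \theta\in L^\infty L^4,\qquad \vr|u|^2\in L^\infty L^1,\\
u\in L^2W^{1,8/5}_0,\qquad \log\theta\in L^2H^1,\qquad Zu,\ \sigma\in L^1(Q),
\end{gather*}
and the following four relations hold. The renormalized continuity equation
\begin{equation}\label{ren}
\iint_Q\Big(b(\vr)(\partial_t\varphi+u\cdot\nabla\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\varphi\dive u\Big)+\int_\Omega b(\vr_0)\varphi(0)=0
\end{equation}
holds for $\varphi\in C_c^\infty([0,T)\times\ov\Omega)$ and all $b\in C^1[0,\infty)$ such that $b(0)=0$ and $b'$ is eventually constant. The momentum equation
\begin{equation}\label{mom}
\iint_Q\Big(\vr u\cdot\partial_t\Psi+(\vr u\otimes u+p\bI-\bS):\nabla\Psi\Big)+\int_\Omega\vr_0u_0\cdot\Psi(0)=0
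\end{equation}
holds for $\Psi\in C_c^\infty([0,T)\times\Omega;\R^3)$. The entropy inequality
\begin{equation}\label{ent}
\iint_Q\Big(Z\partial_t\varphi+(Zu-\mathbf h)\cdot\nabla\varphi+\sigma\varphi\Big)+\int_\Omega Z_0\varphi(0)\le0
\end{equation}
holds for $0\le\varphi\in C_c^\infty([0,T)\times\ov\Omega)$. Finally,
\begin{equation}\label{ene}
E(t)\le E_0\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{definition}

\begin{remark}
A smooth weak solution with positive density and temperature is classical. Indeed, testing \eqref{ent} with $\theta$ and \eqref{mom} with $u$ gives $E(t)\ge E_0$, with equality only if \eqref{heat} and the Neumann condition in \eqref{bc} hold up to time $t$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:ex}
Assume Hypothesis~\ref{hyp} and \eqref{data}. Then \eqref{nsf} has a weak solution on $(0,T)$. If
\begin{equation}\label{large}
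(5+3\alpha)\gamma>12,
\end{equation}
this solution satisfies \eqref{ene} with equality.
\end{theorem}

Two special cases are worth stating separately.

\begin{corollary}
Assume Hypothesis~\ref{hyp}(A). Weak solutions exist for all data \eqref{data} in the following cases.
\begin{itemize}
\item[(i)] $\gamma=5/3$, $\mu=(1+\theta)^\alpha$ with $3/7<\alpha\le1$, $\eta=0$, and either $\kappa$ or $\kappa/\mu$ is a positive constant.
\item[(ii)] $\gamma>3$, and $\mu>0$, $\eta\ge0$, $\kappa>0$ are constants. In this case the total energy is conserved.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:ex} will follow from a stability result in which the transport coefficients are allowed to vary.

\begin{theorem}\label{thm:stab}
Assume Hypothesis~\ref{hyp}. Let $\mu_n,\eta_n,\kappa_n$ be continuous and converge to $\mu,\eta,\kappa$ locally uniformly on $[0,\infty)$. Suppose that, uniformly in $n$,
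\begin{equation}\label{coefn}
c(1+\theta)^\alpha\le\mu_n\le C(1+\theta),\qquad0\le\eta_n\le C(1+\theta),\qquad c\le\kappa_n\le C(1+\theta)^3 .
\end{equation}
Let $(\vr_n,u_n,\theta_n)$ be weak solutions for these coefficients, whose data converge to data satisfying \eqref{data} in the sense that
\begin{equation}\label{datan}
(\vr_{0,n},\sqrt{\vr_{0,n}}\,u_{0,n},\theta_{0,n})\to(\vr_0,\sqrt{\vr_0}\,u_0,\theta_0)\quad\text{in }L^\gamma\times L^2\times L^4 .
\end{equation}
Then, along a subsequence, $\vr_n\to\vr$ and $\theta_n\to\theta$ a.e.\ in $Q$ and $u_n\rightharpoonup u$ in $L^2W_0^{1,8/5}$, where $(\vr,u,\theta)$ is a weak solution to \eqref{nsf}. Under \eqref{large}, equality in \eqref{ene} is preserved in the limit.
\end{theorem}

\begin{remark}
The radiation term is essential in our proof, as it is in \cite{FN}, and we make no claim for $a=0$. The monatomic gas with $\alpha\le3/7$ is not covered. When \eqref{large} fails, our estimates rule out concentration of energy inside $\Omega$ but not at the wall. This is why \eqref{ene} is then only an inequality.
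\end{remark}

\section{A priori estimates}\label{sec:est}

In this section $(\vr,u,\theta)$ is a member of the sequence in Theorem~\ref{thm:stab}. All constants, and all statements of uniform integrability, are uniform in $n$. We set
\[
m=\vr u,\qquad g=\sqrt\sigma,\qquad\beta=1-\alpha,\qquad q=\frac8{5-\alpha},
\]
and extend all fields by zero outside $Q$. Convolutions act on the space variables. We fix a radial mollifier $\omega\ge0$, supported in $\ov{B_1}$ and positive in $B_1$, and put $\omega_r=r^{-3}\omega(\cdot/r)$.

A set $O$ is called \emph{admissible} if it is a ball with $\ov O\subset\Omega$, or if $O=\Omega$ and \eqref{large} holds. We write $Q_O=(0,T)\times O$, and $O_r$ for the $r$-neighbourhood of $O$. Constants may depend on $O$.

\subsection{Energy and entropy bounds}

From \eqref{ene}, \eqref{eos}, and \eqref{ent} with $\varphi=\varphi(t)$, we obtain
\begin{equation}\label{basic}
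\esssup_t\int_\Omega\Big(\vr|u|^2+p+Z^{4/3}+|m|^{\frac{2\gamma}{\gamma+1}}\Big)+\iint_Qg^2\le C,
\end{equation}
as well as $\int_\Omega Z(t)\ge c>0$ for a.e.\ $t$. By \eqref{coefn},
\begin{equation}\label{point}
\begin{aligned}
|\mathbb Du|&\le C(1+\theta)^{\beta/2}g,&\qquad|\bS|&\le C(1+\theta)g,\\
|\nabla\log\theta|&\le Cg,&|\mathbf h|&\le C(1+\theta)^{3/2}g .
\end{aligned}
\end{equation}
For any $k,\delta>0$ we have
\[
c\le\int_\Omega Z(t)\le|\Omega|\sup_{\vr\le k,\ \theta\le\delta}Z+C\big(k^{-1}+|\{\theta(t)>\delta\}|\big)^{1/4}.
\]
Taking $k$ large and then $\delta$ small, we find $|\{\theta(t)>\delta\}|\ge c$. \textsc{Poincar\'e}'s inequality then controls the negative part of $\log\theta$.

The symbol of $\mathbb D$ is injective, so $\nabla u$ is obtained from $\mathbb Du$ by smooth Fourier multipliers homogeneous of degree zero. Thus \textsc{H\"older}'s inequality yields
\begin{equation}\label{norms}
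\|u\|_{L^2W^{1,q}_0}+\|\log\theta\|_{L^2H^1}+\|\bS\|_{L^2L^{4/3}}+\|\mathbf h\|_{L^2L^{8/7}}\le C .
\end{equation}

We also need a weighted bound on $\nabla u$. Let $\mathcal M$ be the maximal operator on $\R^3$ and put $W=(\mathcal M(1+p))^{\beta/4}$. By the \textsc{Coifman--Rochberg} theorem, $W(t)$ is an $A_1$ weight with a constant depending only on $\beta$. Hence $1/W(t)\in A_2$, and the above multipliers are uniformly bounded on $L^2(dx/W(t))$; see \cite[Ch.~7]{Duo}. Since $(1+\theta)^\beta\le CW$, we get
\begin{equation}\label{korn}
\iint_Q\frac{|\nabla u|^2}W\le C .
\end{equation}
For $r>0$ define
\[
\A_rF(x)=r^{-3}\int_{B_r(x)}|F|,\qquad H_r=1+\sum_{i\ge1}\A_{2^ir}\,p .
\]
On $B_r(x)$ we have $\mathcal M(1+p)\le\mathcal M(p1_{B_{2r}(x)})+CH_r(x)$. The weak type $(1,1)$ bound for $\mathcal M$ therefore gives $\A_rW\le CH_r^{\beta/4}$. Moreover, $|B_r(y)\cap B_r(y')|\ge cr^3$ if $|y-y'|<r$. Using these facts and \eqref{korn}, we find for any field $F$
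\begin{equation}\label{pair}
\begin{aligned}
\iint_{Q_O}|F|\,r\A_r(\nabla u)&\le Cr\int_0^T\!\!\int_{O_r}\A_rF\;\A_r(\nabla u)\\
&\le Cr\Big(\int_0^T\!\!\int_{O_r}(\A_rF)^2H_r^{\beta/4}\Big)^{1/2}.
\end{aligned}
\end{equation}

The small scales of the velocity will be measured by
\[
V_r(x)=\int_{B_r(x)}\frac{|\nabla u(y)|}{|x-y|^2}\Big(1+\log\frac{r}{|x-y|}\Big)dy\le C\sum_{i\ge0}(i+1)\,2^{-i}r\,\A_{2^{-i}r}(\nabla u)(x).
\]
If the left-hand side of \eqref{pair} is at most $\Lambda r^\ve$ for all $r\le1$, where $\ve>0$, then summation gives $\iint_{Q_O}|F|V_r\le C\Lambda r^\ve$. Integration along rays shows that, for a.e.\ $x$,
\begin{equation}\label{rays}
|u(x)|\le CV_r(x)+Cr^{-2}\|\nabla u\|_{L^1(\Omega)},\qquad
\int_{B_r(x)}\frac{|u(x)-u(y)|}{|x-y|^3}\,dy\le V_r(x).
\end{equation}

\subsection{Interaction of pressure and kinetic energy}

We use the planar case of \textsc{Serre}'s inequality \cite{Serre}: if $\mathbb B\in C^1_c(\R^2;\R^{2\times2})$ is symmetric and positive semidefinite, then
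\begin{equation}\label{serre}
\int_{\R^2}\det\mathbb B\le C\|\dive\mathbb B\|_{L^1(\R^2)}^2 .
\end{equation}
Points of space-time are denoted by $z=(t,x)\in\R^4$.

\begin{proposition}\label{prop:bil}
Let $0\le\zeta\in C_c^\infty(\Omega)$. For $0<R\le1/2$,
\begin{equation}\label{bil}
\iint_{|z-z'|\le R}(\zeta p)(z)\,(\zeta\vr|u|^2)(z')\,dz\,dz'\le C_\zeta R^2|\log R|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $R=2^{-j}$ with $j\ge1$.

\smallskip
\textbf{Step 1: Projection.} Consider the symmetric $4\times4$ tensor
\[
\mathbb A=\zeta\vr\,(1,u)\otimes(1,u)+\zeta\begin{pmatrix}0&0\\0&p\bI-\bS\end{pmatrix}.
\]
By the balances of mass and momentum, its space-time divergence consists of terms containing $\nabla\zeta$ and of the traces of $\zeta(\vr,m)$ at $t=0,T$. It is thus a measure of mass at most $C$.

Let $\cG$ be the set of $2\times4$ matrices with orthonormal rows, with its rotation invariant probability measure $d\Pi$. For $\Pi\in\cG$ and $y\in\R^2$, let $\Pi_\#F(y)$ be the integral of $F$ over the plane $\{\Pi z=y\}$. Testing $\dive\mathbb A$ with fields $\Pi^T\phi(\Pi z)$ shows that the divergence of $\Pi_\#(\Pi\mathbb A\Pi^T)$ has mass at most $C$ as well.

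The Fourier transform of $\Pi_\#F$ is $\xi\mapsto\widehat F(\Pi^T\xi)$, and $\Pi^T\xi$ is uniformly distributed on the sphere of radius $|\xi|$ in $\R^4$. Polar coordinates give
\begin{equation}\label{radon}
\int_\cG\|\nabla\Pi_\#F\|_{L^2(\R^2)}^2\,d\Pi=C\|F\|_{L^2(\R^4)}^2 .
\end{equation}

\textbf{Step 2: Correction of the viscous stress.} Put $h=C_1\zeta1_Q(1+g^{4/3})$. This function is bounded in $L^{3/2}(\R^4)$. If $C_1$ is large, then \eqref{point}, $p\ge c\theta^4$ and \textsc{Young}'s inequality give
\begin{equation}\label{dom}
\zeta(p\bI-\bS)+h\bI\ge\tfrac12\zeta p\,\bI .
\end{equation}
Let $\varpi\ge0$ be a radial mollifier on $\R^2$ which is positive on the closed unit disc. Set
\[
F_i=(\varpi_{2^{-i}}-\varpi_{2^{1-i}})*\Pi_\#h,\qquad 1\le i\le j .
\]
The linear map $h\mapsto(F_i,2^{-i}\nabla F_i)$ is uniformly bounded from $L^1(\R^4)$ to $L^1(\cG\times\R^2)$. By \eqref{radon}, its norm between the corresponding $L^2$ spaces is at most $C2^{-i}$. By interpolation, its norm between the $L^{3/2}$ spaces is at most $C2^{-2i/3}$. Therefore
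\[
\int_\cG\int_{\R^2}\big|\nabla|F_i|^{3/2}\big|\le\tfrac32\|F_i\|_{L^{3/2}}^{1/2}\|\nabla F_i\|_{L^{3/2}}\le C2^{-i/3}2^{i/3}=C .
\]
Fix $0\le\chi_0\in C_c^\infty(\R^2)$ equal to one on a disc containing the supports of all the $F_i$, and define
\[
\Xi=\varpi_1*\Pi_\#h+\sum_{i=1}^j\big(\chi_0+|F_i|^{3/2}\big).
\]
Since $F_i\le\chi_0+|F_i|^{3/2}$, we have
\begin{equation}\label{xi}
\Xi\ge\varpi_R*\Pi_\#h,\qquad\int_\cG\|\nabla\Xi\|_{L^1(\R^2)}\,d\Pi\le Cj .
\end{equation}

\textbf{Step 3: The determinant.} Write $\Pi=(v\,|\,M)$ with $v\in\R^2$, and let $\cG_0=\{|v|\le1/2\}$. On $\cG_0$ we have $\frac34\bI\le MM^T\le\bI$. Put
\[
\mathbb B=\varpi_R*\Pi_\#(\Pi\mathbb A\Pi^T)+\Xi\,\bI .
\]
By \eqref{dom} and \eqref{xi},
\[
\mathbb B\ge\varpi_R*\Pi_\#\Big(\zeta\vr\,(v+Mu)\otimes(v+Mu)+\tfrac38\zeta p\,\bI\Big).
\]
For a $2\times2$ matrix $N\ge0$ and a number $\tau\ge0$ we have $\det(N+\tau\bI)\ge\tau\tr N$. Also, $\varpi_R*\varpi_R\ge cR^{-2}$ on the disc of radius $R$, and $\Pi$ does not increase distances. It follows that $\int\det\mathbb B\ge cR^{-2}\tr(\Pi\mathbb N\Pi^T)$, where
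\[
\mathbb N=\iint_{|z-z'|\le R}(\zeta p)(z)\,\big(\zeta\vr\,(1,u)\otimes(1,u)\big)(z')\,dz\,dz' .
\]
Let $e_*$ be a unit eigenvector for the largest eigenvalue of $\mathbb N\ge0$. Then \eqref{serre} gives
\[
R^{-1}(\tr\mathbb N)^{1/2}\,|\Pi e_*|\le C\big(1+\|\nabla\Xi\|_{L^1}\big)\qquad\text{for }\Pi\in\cG_0 .
\]
The integral of $|\Pi e_*|$ over $\cG_0$ is a positive continuous function of $e_*$ on the unit sphere. Integrating over $\cG_0$, we conclude that $\tr\mathbb N\le CR^2j^2$, which implies \eqref{bil}.
\end{proof}

\subsection{Estimate of the kinetic energy}

\begin{proposition}\label{prop:kin}
Let $O$ be admissible. There are $\ve\in(0,1]$ and $\ell\in(1,4/3]$ such that
\begin{gather}
\iint_{Q_O}|m|V_r\le Cr^\ve\qquad(0<r\le1),\label{mV}\\
\iint_{Q_O\cap\{|u|>k\}}\vr|u|^2\le Ck^{-\ve/3}\quad(k\ge1),\qquad\|\vr|u|^2\|_{L^\ell(Q_O)}\le C .\label{tail}
\end{gather}
\end{proposition}

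\begin{proof}
Fix a smooth $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$. Write $H=H_r$ and define
\[
\bar\vr(t,x)=r^{-3}\int\chi^2\Big(\frac{y-x}r\Big)\vr(t,y)\,dy,\qquad
K(t,x)=\int_{B_{2r}(x)}\vr|u|^2,\qquad\Phi=r^2\bar\vr H^{\beta/4}.
\]
By \eqref{basic} and \textsc{Jensen}'s inequality, for a.e.\ $t$,
\begin{equation}\label{elem}
K\le C,\qquad\int_{\R^3}r^{-3}K\,dx\le C,\qquad\bar\vr^{\,\gamma}\le CH\le Cr^{-3}.
\end{equation}
We have $(\A_rm)^2\le r^{-3}K\bar\vr$. In view of \eqref{pair}, estimate \eqref{mV} follows once we show
\begin{equation}\label{goal}
\int_0^T\!\!\int_{O_r}r^{-3}K\Phi\le Cr^{2\ve}.
\end{equation}
By \eqref{elem}, $\Phi\le Cr^{2-3/\gamma-3\beta/4}$. This proves \eqref{goal} if \eqref{large} holds, and also if $r$ is bounded away from zero.

Suppose now that \eqref{large} fails and that $r$ is small. Then $O$ is a ball, and Hypothesis~\ref{hyp}(C) gives $\beta<2/3$, $\gamma<2$ and
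\[
\lambda:=\frac{4(2\gamma+1)}{4+\beta\gamma}>\frac72 .
\]
Divide $(0,T)$ into intervals $I$ of length between $r/2$ and $r$. For each pair $(I,x)$ put
\[
\cK=\int_IK\,dt,\qquad\cH=\int_IH\,dt,\qquad\hat\vr=\sup_I\bar\vr .
\]
We claim that
\begin{equation}\label{sums}
\sum_I\int_{O_r}\cH\,dx\le C|\log r|,\qquad\sum_I\int_{O_r}\cK\cH\,dx\le Cr^2|\log r|^2 .
\end{equation}
The first bound follows from \eqref{basic}. For the second, fix a small $d_0>0$ and take $\zeta=1$ on $O_{d_0}$ in Proposition~\ref{prop:bil}. If $R=2^ir\le d_0/4$, then \eqref{bil} with radius $3R$ bounds the contribution of the term $\A_Rp$ of $H$ by $C(r/R)^3R^2|\log r|^2$. These contributions form a geometric series. The remaining terms of $H$ have a bounded sum and contribute at most $Cr^4$. This proves \eqref{sums}.

Next we show that a large density persists for some time. By the continuity equation, $\bar\vr$ is Lipschitz in $t$ and $|\partial_t\bar\vr|\le Cr^{-5/2}(\bar\vr K)^{1/2}$. Hence
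\[
\big|\bar\vr(t)^{1/2}-\bar\vr(t')^{1/2}\big|^2\le Cr^{-5}|t-t'|\,\cK\qquad(t,t'\in I).
\]
Thus $\bar\vr\ge\hat\vr/4$ on a subinterval of $I$ of length at least $c\min\{r,r^5\hat\vr/\cK\}$. By \eqref{elem},
\begin{equation}\label{pers}
\cH\ge c\,\hat\vr^{\,\gamma}\min\{r,\ r^5\hat\vr/\cK\}.
\end{equation}

\emph{Pairs with $\cK\le r^4\hat\vr$.} Here $\cH\ge cr\hat\vr^{\,\gamma}$. Using \eqref{elem}, $\gamma\ge5/3$ and $\beta<2/3$, we get
\[
\int_Ir^{-3}K\Phi\le Cr^{3-3\beta/4}\hat\vr^{\,2}\le Cr^{2-3\beta/4}\hat\vr^{\,2-\gamma}\cH\le Cr^{5-6/\gamma-3\beta/4}\cH\le Cr^{9/10}\cH .
\]
By \eqref{sums}, these pairs contribute at most $Cr^{9/10}|\log r|$ to \eqref{goal}.

\emph{Pairs with $\cK>r^4\hat\vr$.} Here \eqref{pers} reads $r^5\hat\vr^{\,\gamma+1}\le C\cK\cH$. The definition of $\lambda$ says that $\lambda-\gamma-1=\gamma(1-\beta\lambda/4)$, and this number is positive. So \eqref{elem} gives $\Phi^\lambda\le Cr^{2\lambda}\bar\vr^{\,\gamma+1}H$. Since $K\le CK^{1/2}$,
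\[
\int_IK\Phi^{\lambda/2}\le Cr^\lambda\hat\vr^{\,(\gamma+1)/2}(\cK\cH)^{1/2}\le Cr^{\lambda-5/2}\,\cK\cH .
\]
By \eqref{sums}, the integral of $r^{-3}K\Phi^{\lambda/2}$ over all these pairs is at most $Cr^{\lambda-7/2}|\log r|^2$. The measure $r^{-3}K\,dx\,dt$ has bounded mass. By \textsc{H\"older}'s inequality, these pairs contribute at most $C(r^{\lambda-7/2}|\log r|^2)^{2/\lambda}$ to \eqref{goal}. As $\lambda>7/2$, we have proved \eqref{goal} and \eqref{mV}.

Finally, $\int_{\{|u|>k\}}|m|\,dx\le C/k$ for a.e.\ $t$. Hence \eqref{rays} and \eqref{mV} give
\[
\iint_{Q_O\cap\{|u|>k\}}\vr|u|^2\le Cr^\ve+Cr^{-2}k^{-1}.
\]
Taking $r=k^{-1/3}$ proves the first bound in \eqref{tail}. Consequently $\vr|u|^{2+\delta}$ is bounded in $L^1(Q_O)$ for some $\delta>0$. The second bound follows by \textsc{H\"older}'s inequality, since $\vr$ is bounded in $L^\gamma(Q)$.
\end{proof}

\subsection{Estimate of the entropy flux}

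We first solve the momentum equation for the pressure. Let $O$ be admissible, and fix $\phi_0\in C_c^\infty(O)$ with integral one. The \textsc{Bogovskii} construction \cite[Sec.~III.3]{Galdi} provides a linear operator $\mathcal B$ with $\dive\mathcal B\phi=\phi-\phi_0\int_O\phi$. It maps $C_c^\infty(O)$ into $C_c^\infty(O;\R^3)$, and it is bounded from $L^l(O)$ to $W_0^{1,l}(O)$ for $1<l<\infty$. Define $\psi(t)$ and $f(t)$ by duality:
\[
\int_O\psi\phi=-\int_Om\cdot\mathcal B\phi,\qquad
\int_Of\phi=\int_O(\bS-\vr u\otimes u):\nabla\mathcal B\phi+\int_Op\phi_0\int_O\phi .
\]
Testing \eqref{mom} with $\mathcal B\phi$ gives
\begin{equation}\label{rep}
p=f-\partial_t\psi\qquad\text{in }Q_O .
\end{equation}
By \eqref{norms} and \eqref{tail}, $f$ is bounded in $L^1(0,T;L^\ell(O))$. By \eqref{basic} and the \textsc{Sobolev} embedding, $\psi$ is bounded in $L^\infty(0,T;L^{6\gamma/(\gamma+3)}(O))$, and $6\gamma/(\gamma+3)>2$. Integrating \eqref{rep} in time, we obtain
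\begin{equation}\label{cyl}
\int_0^T\!\!\int_Up\le C|U|^{1-1/\ell}\qquad\text{for every measurable }U\subset O .
\end{equation}

\begin{proposition}\label{prop:flux}
The entropy flux $Zu$ is bounded in $L^1(Q)$ and uniformly integrable.
\end{proposition}

\begin{proof}
By \eqref{norms}, $u$ is bounded in $L^2L^{24/(7-3\alpha)}$. If $\alpha>1/3$, the spatial exponent exceeds $4$, and the claim follows from \eqref{basic}.

Otherwise $\gamma>3$, so that $O=\Omega$ is admissible. Put $\gamma_0=\min\{\gamma,6\}$ and $J=\iint_QZ|u|$, which is finite by Definition~\ref{def}. Since $u$ is bounded in $L^2L^{24/7}$, both $\vr|u|^2$ and $f$ are bounded in $L^1L^l$, where $1/l=1/\gamma_0+7/12\ge3/4$. Extend $\psi$ by zero and let $\psi_r=\omega_r*\psi$. For $r\le1$, the convolution inequality gives
\[
\|\omega_r*Z\|_{L^\infty L^{l'}}\le Cr^{-1-3/\gamma_0},\qquad
\|\psi_r\|_\infty+r\|\nabla\psi_r\|_\infty\le Cr^{-1/2-3/(2\gamma_0)} .
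\]
Let $\xi\in C_c^\infty[0,T)$ be nonincreasing with $0\le\xi\le1$. In \eqref{ent} we take
\[
\varphi=\xi(t)\big(\|\psi_r\|_\infty-\psi_r\big)\ge0 .
\]
This is allowed by density, because $\psi_r\in W^{1,1}(0,T;C^1(\ov\Omega))$ by \eqref{rep}. Dropping the nonnegative terms that contain $\sigma$ and $Z_0$, we find
\[
-\iint_Q\xi Z\,\partial_t\psi_r\le C\|\psi_r\|_\infty+C(1+J)\|\nabla\psi_r\|_\infty .
\]
By \eqref{rep}, the left-hand side equals $\iint_Q\xi(p-f)\,\omega_r*Z$. Letting $\xi\uparrow1$ gives
\begin{equation}\label{cross}
\iint_Qp\;\omega_r*Z\le C(1+J)\,r^{-2+2\delta},\qquad\delta=\frac{\gamma_0-3}{4\gamma_0}>0 .
\end{equation}

By \eqref{eos}, $\A_rZ\le CH_r^{3/4}$, and so $(\A_rZ)^2H_r^{\beta/4}\le CH_r\,\A_rZ$. For $R\ge r$ we have
\[
\int_{\R^3}\A_Rp\;\A_rZ\le C\int_\Omega p\;\omega_{4R}*Z .
\]
We estimate the time integral of the right-hand side by \eqref{cross} if $4R\le1$, and by $CR^{-3}$ otherwise. Summing over $R=2^ir$ and using \eqref{pair} with $F=Z$, we arrive at
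\[
\iint_QZV_r\le C(1+J)^{1/2}r^\delta .
\]
With $r=1$, \eqref{rays} yields $J\le C(1+J)^{1/2}$, so $J\le C$. For general $r$, \eqref{rays} bounds $Z|u|$ by a function of size $Cr^\delta$ in $L^1(Q)$ plus a function of size $Cr^{-2}$ in $L^{4/3}(Q)$. This gives uniform integrability.
\end{proof}

\subsection{Estimate of the temperature}

The next estimate takes the place of the growth condition on $\kappa$.

\begin{proposition}\label{prop:temp}
If $O$ is admissible, then $\theta$ is bounded in $L^{4+\delta}(Q_O)$ for some $\delta>0$.
\end{proposition}

\begin{proof}
Let $k\ge1$ and $r=k^{-5/2}$. For fixed $x$, inequality \eqref{ent} with $\varphi=\xi(t)\,\omega_r(x-\cdot)$ gives
\[
\partial_t(\omega_r*Z)\ge-|\nabla\omega_r|*|Zu-\mathbf h|\qquad\text{in }\mathcal D'(0,T).
\]
Hence $\omega_r*Z(t,x)\le Z^*(x)$ for a.e.\ $t$, where
\[
Z^*=\liminf_{i\to\infty}\;i\int_{T-1/i}^T\omega_r*Z\,dt+\int_0^T|\nabla\omega_r|*|Zu-\mathbf h|\,dt .
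\]
By \textsc{Fatou}'s lemma, \eqref{norms} and Proposition~\ref{prop:flux}, $\|Z^*\|_{L^1}\le C/r$. For a constant $c_1>0$ to be chosen, the time-independent set $U_k=\{x\in O:Z^*(x)>c_1k^3\}$ therefore satisfies
\begin{equation}\label{Uk}
|U_k|\le Ck^{-3}r^{-1}=Ck^{-1/2}.
\end{equation}

Let $\vartheta=\min\{1,(\log_2(2\theta/k))^+\}$. Then $\vartheta=1$ where $\theta\ge k$, we have $\vartheta\le Ck^{-3}Z$, and $\vartheta$ is bounded in $L^2H^1$ uniformly in $k$. Consider
\[
D(t,x)=\int_\Omega\omega_r(x-y)\big(\vartheta(t,x)-\vartheta(t,y)\big)\,dy .
\]
Using an $H^1$ extension of $\vartheta$, we see that $\|D\|_{L^2(Q)}\le Cr$.

Since $\Omega$ is smooth, $\omega_r*1_\Omega\ge c_0>0$ on $\Omega$. We choose $c_1$, independently of $k$, so small that $\omega_r*(1_\Omega\vartheta)\le c_0/2$ for $x\in O\setminus U_k$. Then $D\ge c_0/2$ at a.e.\ point where $\theta\ge k$ and $x\in O\setminus U_k$. These points form a set of measure at most $Cr^2=Ck^{-5}$. On $(0,T)\times U_k$ we use \eqref{cyl} and \eqref{Uk}. Altogether,
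\[
\iint_{Q_O\cap\{k\le\theta<2k\}}\theta^4\le Ck^{-1}+Ck^{-(1-1/\ell)/2}.
\]
Summation over dyadic $k$ proves the claim.
\end{proof}

\subsection{Estimate of the pressure}

Let $\cR=\nabla^2\Delta^{-1}$ be the matrix of double \textsc{Riesz} transforms on $\R^3$.

\begin{proposition}\label{prop:evf}
Let $\varphi\in C_c^\infty(Q)$, and let $b$ be as in \eqref{ren} with $|b(y)|+|yb'(y)|\le L$. Then, for $0<r\le1$,
\begin{equation}\label{evf}
\Big|\iint_Q\varphi\,(p\bI-\bS):\cR\big(b(\vr)-\omega_r*b(\vr)\big)\Big|\le C_\varphi Lr^\ve .
\end{equation}
Moreover, $p$ is uniformly integrable on $Q_O$ for every admissible $O$.
\end{proposition}

\begin{proof}
By a partition of unity, we may assume that $\varphi$ is supported in $Q_O$ for an admissible ball $O$. For $0<\delta<r$ let $\Gamma=\nabla\Delta^{-1}(\omega_\delta-\omega_r)$. This kernel is smooth and, by \textsc{Newton}'s theorem, supported in $\ov{B_r}$. Uniformly in $\delta$ and $r$,
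\[
|\Gamma(x)|\le C|x|^{-2},\qquad|\nabla\Gamma(x)|\le C|x|^{-3}.
\]
Write $b$ for $b(\vr)$. By \eqref{ren}, $\partial_tb+\dive(bu)=G$ in $(0,T)\times\R^3$, with $|G|\le CL|\nabla u|$. The field $\Psi=\varphi\,\Gamma*b$ is smooth in space and $H^1$ in time, so it can be used in \eqref{mom}. The terms containing derivatives of $\varphi$ are bounded by $CLr$, since $|\Gamma*b|\le CLr$. The remaining inertial terms add up to
\[
\iint_Q\varphi\,m_i\Big(\Gamma_i*G+\int\partial_j\Gamma_i(x-y)\big(u_j(x)-u_j(y)\big)b(y)\,dy\Big).
\]
By \eqref{rays}, the bracket is bounded by $CLV_r$. By \eqref{mV}, the integral is at most $CLr^\ve$ in absolute value. This proves \eqref{evf} with $\omega_\delta*b-\omega_r*b$ in place of $b-\omega_r*b$. Now let $\delta\to0$. Since $\tr\cR$ is the identity, the pressure term converges by dominated convergence. The viscous term converges because $\cR$ is bounded on $L^4$.

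For the last assertion take $\varphi\ge0$, and choose $b$ with $1_{[k,\infty)}\le b\le1_{[k/2,\infty)}$ and $L$ independent of $k$. Then $\|b(\vr)\|_{L^\infty L^1}\le C/k$, and \eqref{evf} gives
\[
\iint_{\{\vr\ge k\}}\varphi p\le C\big(r^\ve+r^{-3}k^{-1}+k^{-1/4}\big).
\]
Take $r=k^{-1/4}$. Together with \eqref{eos} and Proposition~\ref{prop:temp}, this shows that $p$ is uniformly integrable on compact subsets of $Q$. Thin layers near $t=0$ and $t=T$ carry little pressure by \eqref{basic}. Thin layers near $\partial O$ carry little pressure by \eqref{cyl}.
\end{proof}

\section{Existence of weak solutions}\label{sec:ex}

We first prove Theorem~\ref{thm:stab}. The argument follows the scheme of \cite{Lions,FNP} and \cite[Ch.~3]{FN}. We give the details because our bounds are weaker than the ones used there.

Subsequences are not relabelled, and a bar denotes a weak limit. We may assume that $\vr_n\rightharpoonup\vr$ in $L^\gamma(Q)$, $m_n\rightharpoonup m$ in $L^{5/4}(Q)$, and $u_n\rightharpoonup u$ in $L^2W_0^{1,q}$. We may also assume that $(\vr_n,\log\theta_n,\dive u_n)$ generates a \textsc{Young} measure. At a.e.\ $(t,x)$ we regard it as the law of a random vector $(X,\Theta,N)$, and write $\E$ and $\Cov$ for expectation and covariance.

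\subsection{Convergence of the convective term and of the temperature}

We use the following form of \cite[Lemma~5.1]{Lions}. Suppose that $F_n\rightharpoonup F$ in $L^l(Q)$ with $l>1$, and that $\partial_tF_n$ is the sum of a bounded sequence of measures and the divergence of a bounded sequence in $L^1(Q)$. Suppose also that $G_n\rightharpoonup G$ weakly-$*$ in $L^\infty(Q)$, with $\nabla G_n$ bounded in $L^1(Q)$. Then
\begin{equation}\label{prod}
F_nG_n\rightharpoonup FG .
\end{equation}
Indeed, $G_n-\omega_r*G_n$ is uniformly small in $L^{l'}_{\rm loc}$ for small $r$. For fixed $r$ and $\varphi\in C_c^\infty(Q)$, the sequence $\omega_r*(\varphi F_n)$ is bounded in $BV$, so it converges strongly in $L^1$.

Apply \eqref{prod} to $F_n=\vr_n$ and to $F_n=m_n$, with $G_n=u_n\min\{1,k/|u_n|\}$. As $k\to\infty$, the weak limit of $G_n$ tends to $u$ in $L^1(Q)$. The errors caused by the truncation tend to zero uniformly in $n$, by \eqref{basic} and \eqref{tail}. Hence $m=\vr u$ and
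\begin{equation}\label{conv}
\vr_nu_n\otimes u_n\rightharpoonup\vr u\otimes u\quad\text{in }L^\ell(Q_O)\text{ for every admissible }O .
\end{equation}

Next take $F_n=b(\vr_n)$ and $G_n=G(\log\theta_n)$, where $b$ is a bounded function as in \eqref{ren} and $G$ is bounded and Lipschitz. Then \eqref{prod} gives $\Cov(b(X),G(\Theta))=0$. Using countably many $b$ and $G$, we conclude that $X$ and $\Theta$ are independent at a.e.\ point.

By \eqref{ent} and \eqref{basic}, $\partial_tZ_n+\dive(Z_nu_n-\mathbf h_n)$ is a nonnegative measure of bounded mass. By Proposition~\ref{prop:flux}, we may therefore take $F_n=Z_n$ in \eqref{prod}. With independence, this gives
\[
\Cov\big(\tilde Z(\Theta),\arctan\Theta\big)=0,\qquad\text{where }\tilde Z(y)=\E\,Z(X,\exp y).
\]
Both $\tilde Z$ and $\arctan$ are strictly increasing, so $\Theta$ is deterministic. Thus
\begin{equation}\label{temp}
\theta_n\to\theta>0\quad\text{a.e.\ and in }L^3(Q),\qquad\log\theta_n\rightharpoonup\log\theta\quad\text{in }L^2H^1 .
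\end{equation}

\subsection{The effective viscous flux}

Let $b$ be a bounded function as in \eqref{ren}, and put $c_n=b(\vr_n)-\ov{b(\vr)}$. By \eqref{ren}, $c_n\to0$ in $C_{\rm w}([0,T];L^4(\Omega))$. Hence $\omega_r*c_n$, for fixed $r$, and $v_n=\nabla\Delta^{-1}c_n$ tend to zero uniformly on bounded sets.

The difference between $b(\vr_n)-\omega_r*b(\vr_n)$ and $c_n$ is bounded. It tends to zero in $L^4((0,T)\times\R^3)$ if we let first $n\to\infty$ and then $r\to0$. The pressures $p_n$ are locally uniformly integrable, and $\bS_n$ is bounded in $L^{4/3}(Q)$. So \eqref{evf} implies
\begin{equation}\label{evf2}
\iint_Q\varphi\,(p_nc_n-\bS_n:\cR c_n)\to0\qquad\text{for }\varphi\in C_c^\infty(Q).
\end{equation}
For $\phi\in C_c^\infty(Q)$, integration by parts gives
\[
\iint_Q\phi\,(\nabla u_n:\cR c_n-c_n\dive u_n)=\iint_Q(\partial_j\phi\,\partial_iu_{n,i}-\partial_i\phi\,\partial_ju_{n,i})\,v_{n,j}\to0 .
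\]
The bracket on the left is bounded in $L^{3/2}(Q)$, since $\nabla u_n$ is bounded in $L^{8/5}(Q)$ and $\cR c_n$ in $L^{24}(Q)$. It therefore tends to zero weakly in $L^{3/2}(Q)$. By \eqref{temp} and \eqref{coefn}, $\mu_n(\theta_n)$ and $\eta_n(\theta_n)$ converge strongly in $L^3(Q)$. Thus \eqref{evf2} becomes
\begin{equation}\label{cov}
\Cov\big(p(X,\theta),b(X)\big)=\nu\,\Cov\big(N,b(X)\big)\quad\text{a.e.\ in }Q,\qquad\nu=\tfrac43\mu(\theta)+\eta(\theta).
\end{equation}

\subsection{Convergence of the density}

Let $T_k$ be smooth, concave and nondecreasing, with $T_k(y)=y$ on $[0,k]$ and $T_k$ constant on $[3k,\infty)$. Set
\[
\ov T_k=\E\,T_k(X),\qquad w_k=\big(\E|T_k(X)-\ov T_k|^{\gamma+1}\big)^{\frac1{\gamma+1}},\qquad d=(\E|N|^q)^{1/q}\in L^q(Q).
\]
We use covariances as in \cite{LZ}. If $X'$ is an independent copy of $X$, then \eqref{eos} and \textsc{Jensen}'s inequality give
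\[
\Cov\big(p(X,\theta),T_k(X)\big)\ge c\,\E|T_k(X)-T_k(X')|^{\gamma+1}\ge c\,w_k^{\gamma+1}.
\]
Since $1+1/\gamma\le q$, the right-hand side of \eqref{cov} with $b=T_k$ is at most $\nu w_kd$. Therefore
\begin{equation}\label{osc}
\Cov\big(N,T_k(X)\big)\ge0,\qquad w_k\le w:=C(\nu d)^{1/\gamma},\qquad\E|X-\vr|\le w,
\end{equation}
where the last bound follows from \textsc{Fatou}'s lemma. Moreover, $wd\in L^1(Q)$. Indeed, $\nu\in L^{4/\alpha}(Q)$ by Hypothesis~\ref{hyp}(B), and
\[
\frac\alpha{4\gamma}+\Big(1+\frac1\gamma\Big)\frac{5-\alpha}8\le1\qquad\text{because }\gamma\ge\frac53\ge\frac{5+\alpha}{3+\alpha}.
\]

We now show that the limit satisfies \eqref{ren}. For $b(y)=y$ this follows from $m=\vr u$. It remains to consider $b$ with $b'=0$ on some half-line $[L,\infty)$. Passing to the limit in \eqref{ren} for $T_k(\vr_n)$, we obtain
\[
\partial_t\ov T_k+\dive(\ov T_ku)=G_k:=\E\big[(T_k(X)-XT_k'(X))N\big]\quad\text{in }(0,T)\times\R^3,
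\]
with initial value $T_k(\vr_0)$.Since $\ov T_k$ is bounded, $u\in L^1(0,T;W^{1,1}(\R^3))$ and $G_k\in L^1$, the \textsc{DiPerna--Lions} commutator lemma \cite{DL} applies. To include the initial value, one continues $(\ov T_k,u)$ by $(T_k(\vr_0),0)$ for $t<0$. Thus $b(\ov T_k)$ satisfies the renormalized equation with the additional source $b'(\ov T_k)G_k$. On $\{\ov T_k\le L\}$ and for $k\ge2L$,
\[
|G_k|\le2\,\E\big[|T_k(X)-\ov T_k|\,|N|\,1_{\{X\ge k\}}\big]\le2w\big(\E\big[|N|^q1_{\{X\ge k\}}\big]\big)^{1/q}.
\]
The right-hand side tends to zero a.e.\ and is dominated by $2wd$. Hence the source tends to zero in $L^1$. As $\ov T_k\to\vr$ a.e., we obtain \eqref{ren}.

Finally, let $L_k(y)=y\int_1^yT_k(\tau)\tau^{-2}\,d\tau$. This function is convex and eventually affine, it equals $y\log y$ on $[0,k]$, and $yL_k'-L_k=T_k$. By approximation near $y=0$, it can be used in \eqref{ren}. We do so for $\vr_n$ and for $\vr$, with $\varphi=\varphi(t)$, then subtract and let $n\to\infty$. By \eqref{datan} and the first inequality in \eqref{osc}, for a.e.\ $t$,
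\[
0\le\int_\Omega\big(\E L_k(X)-L_k(\vr)\big)(t)\le\int_0^t\!\!\int_\Omega\big(T_k(\vr)-\ov T_k\big)\dive u .
\]
The last integrand tends to zero a.e.\ as $k\to\infty$, and it is dominated by $wd$ thanks to \eqref{osc}. By \textsc{Fatou}'s lemma, $\E[X\log X]=\vr\log\vr$ a.e. Hence $X=\vr$, and $\vr_n\to\vr$ a.e.\ in $Q$ along a subsequence.

\subsection{The limit system}

The sequences $\bS_n$, $\mathbf h_n$ and $Z_nu_n$ are uniformly integrable on $Q$. Each is a sum of products of an a.e.\ convergent factor and a weakly convergent one. By \textsc{Egorov}'s theorem, they converge weakly in $L^1(Q)$ to $\bS$, $\mathbf h$ and $Zu$. By \textsc{Vitali}'s theorem, $Z_n\to Z$ in $L^1(Q)$, while $p_n\to p$ and $\vr_ne_n\to\vr e$ in $L^1(Q_O)$ for every admissible $O$. All initial terms converge by \eqref{datan} and \eqref{eos}. Together with \eqref{conv}, this gives \eqref{mom}.

The entropy production $\sigma_n$ is a nonnegative quadratic form in $(\nabla u_n,\nabla\log\theta_n)$. Outside a set of arbitrarily small measure, its coefficients are bounded and converge uniformly. Hence $\iint_Q\sigma\varphi\le\liminf\iint_Q\sigma_n\varphi$ for bounded $\varphi\ge0$. This gives $\sigma\in L^1(Q)$ and \eqref{ent}.

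The energy densities are nonnegative and converge weakly in $L^1(Q_O)$ for every admissible $O$. Exhausting $\Omega$, we obtain \eqref{ene}. Under \eqref{large} we may take $O=\Omega$, so that equality is preserved. The regularity in Definition~\ref{def} follows from \eqref{basic} and \eqref{norms}. This proves Theorem~\ref{thm:stab}.\qed

\subsection{Regularized coefficients and conclusion}

We use the following existence theorem. It is due to \textsc{Feireisl} and \textsc{Novotn\'y} \cite[Thms.~3.1 and~3.2]{FN} for $\gamma=5/3$; for general $\gamma>3/2$, see \cite{NP} and \cite{JJN}.

\begin{quote}
\emph{Assume Hypothesis~\ref{hyp}(A). Let the transport coefficients be smooth, with $\mu'$ and $\eta'$ bounded, $\mu\approx1+\theta$, $0\le\eta\le C(1+\theta)$ and $\kappa\approx1+\theta^3$. Then, for smooth data with $\vr_0,\theta_0>0$ on $\ov\Omega$, there is a weak solution in the sense of Definition~\ref{def}, and it satisfies \eqref{ene} with equality.}
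\end{quote}

Let $\mu,\eta,\kappa$ satisfy Hypothesis~\ref{hyp}(B). By mollification and a cutoff, we choose smooth $\mu_n,\eta_n,\kappa_n$ that converge to them locally uniformly, satisfy \eqref{coefn}, and are such that
\[
\mu_n=1+\theta,\qquad\eta_n=0,\qquad\kappa_n=1+\theta^3\qquad\text{for }\theta\ge n .
\]
Choose smooth, strictly positive functions $\vr_{0,n}\to\vr_0$ in $L^\gamma(\Omega)$ and $\theta_{0,n}\to\theta_0$ in $L^4(\Omega)$. Then choose $u_{0,n}\in C_c^\infty(\Omega;\R^3)$ such that $\sqrt{\vr_{0,n}}\,u_{0,n}\to\sqrt{\vr_0}\,u_0$ in $L^2(\Omega)$.

For each $n$, the quoted theorem provides a weak solution that conserves the total energy. Theorem~\ref{thm:stab} applies to this sequence, and its limit is the solution claimed in Theorem~\ref{thm:ex}.\qed

\end{document}
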